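# Surgery curves on Klein bottles bounded by slice knots

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $F\subset S^3$ be a punctured Klein bottle that induces the zero framing on $K=\partial F$. Up to isotopy, $F$ contains a unique two-sided non-separating simple closed curve $J$, and $J$ has self-linking zero [Ra, §2]. We call $J$ a *surgery curve* of $K$.

### Previous results

Ray [Ra] proved that if $K$ is slice, then $J$ is slice in some $\mathbb Z[\frac12]$-homology ball. Her ball depends on $K$, has $H_1=H_2=\mathbb Z/2$, and has fundamental group normally generated by one element. She also showed that the algebraic concordance class of $J$ is killed by $(2,1)$-cabling. Cochran, Davis and Ray [CDR] generalized the first result: a satellite operator of winding number $n\neq0$ is injective on $\mathbb Z[\frac1n]$-concordance classes.

These results leave open whether $J$ must be slice. This is the non-orientable analogue of Kauffman's conjecture, whose original form was disproved in [CD]. The natural candidate for a counterexample, the $(2,1)$-cable of the figure-eight knot $4_1$, is not smoothly slice [DKMPS]. In fact no nontrivial cable of $4_1$ is smoothly slice [HKPS, KPT]. To my knowledge, no non-slice surgery curve of a slice knot was known, nor any satellite operator of nonzero winding number that fails to be injective on concordance classes.

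### New results

We strengthen Ray's theorem and determine how far it can be strengthened. Let $Z_0$ be the quotient of $S^2\times S^2$ by the product of a reflection and the antipodal map, and let $Z=Z_0\setminus\operatorname{int}B^4$. Every strongly negative amphichiral knot is slice in $Z$ [Ka, Le]. A slice disc $D$ for $K$ is *homotopy-ribbon* if $\pi_1(S^3\setminus K)\to\pi_1(B^4\setminus D)$ is onto. Ribbon discs have this property.

**Theorem A.** *Let $K,F,J$ be as above, and let $D\subset B^4$ be a smooth (respectively locally flat) slice disc for $K$. Then $J$ bounds a smooth (respectively locally flat) disc in a spin $\mathbb Z[\frac12]$-homology ball $\mathcal B$ with $H_1=H_2=\mathbb Z/2$ and*
$$\pi_1\mathcal B\cong\pi_1(B^4\setminus D)\big/\langle\!\langle\pi_1(S^3\setminus F)\rangle\!\rangle .$$
*If $D$ is homotopy-ribbon, then $\mathcal B$ is homeomorphic to the fixed manifold $Z$.*

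The ball cannot be replaced by $B^4$, so the non-orientable Kauffman conjecture is false.

**Theorem B.**

1. *The figure-eight knot is a surgery curve of a smoothly slice knot.*
2. *There are smoothly slice knots with algebraically slice surgery curves of arbitrarily large topological slice genus.*

Up to algebraic concordance, we determine exactly which curves occur.

**Theorem C.** *A knot is algebraically concordant to a surgery curve of a smoothly slice knot if and only if its $(2,1)$-cable is algebraically slice.*

The "only if" direction is Ray's. The converse is new.

**Corollary D.** *For every even $n>0$ there is a pattern $P$ of winding number $n$ such that $P(U)$ and $P(4_1)$ are both smoothly slice, where $U$ is the unknot. Thus $P$ is injective on neither the smooth nor the topological concordance group.*

*Proof.* By [Ra, Proposition 3.1], a knot with surgery curve $J$ is concordant to $P(J)$ for some pattern $P$ of winding number two with $P(U)$ slice. Apply this to Theorem B(1), and compose with the $(n/2,1)$-cable. ∎

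So inverting $n$ in [CDR] is necessary for every even $n$.

I do not know whether the homotopy-ribbon hypothesis can be removed from the last sentence of Theorem A, or whether "homeomorphic" can be replaced by "diffeomorphic".

Section 2 uses a version of surgery along a Klein bottle (compare [Ne]). Section 3 adapts Kawauchi's use of twisted $I$-bundles [Ka] so that it produces discs in $B^4$. The paired modifications in Sections 5 and 7 are inspired by [CD] and [Mi].

## 2. Proof of Theorem A

Add an exterior collar to $B^4$ to obtain a ball $B'$ whose interior contains the Klein bottle $\Sigma=F\cup D$. In the locally flat case, $\Sigma$ has a normal bundle by [FQ, §9.3].

The collar direction is a normal vector field on $F$. It extends without zeros over $D$ because the framing is zero. Hence a tubular neighbourhood $\nu$ of $\Sigma$ is the mapping torus of
$$(\zeta_1,\zeta_2)\mapsto(\bar\zeta_1,\bar\zeta_2)\quad\text{on }S^1\times D^2 .$$
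The annulus $J\times I$ in the collar meets $\partial\nu$ in the curve $J^+=S^1\times\{1\}$ of one fibre.

Interchanging $\zeta_1$ and $\zeta_2$ defines a diffeomorphism of $\partial\nu$. Remove $\nu$ and reglue it by this map, and call the result $\mathcal B$. Now $J^+$ bounds a normal disc in $\nu$. Together with the annulus, this gives a slice disc for $J\subset\partial\mathcal B$.

**Fundamental group.** Regluing kills exactly the normal closure of $J^+$. This curve is already trivial, since it is homotopic into $\partial B'=S^3$. So $\pi_1\mathcal B=\pi_1(B'\setminus\Sigma)$. The complement of $F$ in the collar is simply connected, and van Kampen's theorem gives the stated formula.

**Homology.** Alexander duality gives $H_1(\mathcal B)=\mathbb Z/2$. Since $\chi(\mathcal B)=1$, Poincaré duality gives $H_2(\mathcal B)=\mathbb Z/2$ and $H_3(\mathcal B)=0$.

**Spin.** We have $H_2(\mathcal B;\mathbb Z/2)=(\mathbb Z/2)^2$. Consider the core of $\nu$, and the union of the slice disc with a Seifert surface for $J$. These two surfaces meet once. Both have self-intersection zero: the first has a nowhere zero normal field, and the second represents an integral torsion class. So the mod 2 intersection form is even, and $w_2=0$ by Wu's formula. The same argument, applied to a section and a fibre of $Z_0\to\mathbb{RP}^2$, shows that $Z_0$ is spin.

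**The homotopy-ribbon case.** The exterior of $K$ is the union of the exterior of $F$ and an $I$-bundle over $F$, glued along the orientation double cover of $F$. Hence
$$\pi_1(S^3\setminus K)/\langle\!\langle\pi_1(S^3\setminus F)\rangle\!\rangle=\mathbb Z/2 .$$
If $D$ is homotopy-ribbon, this group surjects onto $\pi_1\mathcal B$, so $\pi_1\mathcal B=\mathbb Z/2$.

Closed oriented 4-manifolds with finite cyclic fundamental group are classified up to homeomorphism by that group, the intersection form, the $w_2$-type and the Kirby–Siebenmann invariant [HK, Theorem C]. The last invariant vanishes for spin manifolds of signature zero. Thus $\mathcal B\cup B^4$ is homeomorphic to $Z_0$, and $\mathcal B$ to $Z$. ∎

## 3. A construction of slice knots

Let $\mathbf S=\mathbb R\times[-1,1]^2$, with coordinates $(x,y,h)$, where $h$ is height. Put
$$\tau(x,y,h)=(x+1,-y,h).$$
Then $S=\mathbf S/\tau^2$ is a solid torus and $\bar S=\mathbf S/\tau$ is a solid Klein bottle. Let $N$ be the quotient of $S$ by
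$$(x,\pm1,h)\sim(x+1,\pm1,-h).$$
This is the orientable $I$-bundle over the Klein bottle $\Phi=\{h=0\}$. The map $\tau$ induces a free orientation-reversing involution of $N$.

Let $p\in\Phi$ be the point $(0,-1)\sim(1,-1)$, and let $D_p$ be a very small disc about it. Put $F=\Phi\setminus\operatorname{int}D_p$, and let $H\subset N$ be the genus two handlebody lying over $F$.

An *admissible arc* is a properly embedded framed arc $c\subset\mathbf S$ such that:

- $c$ runs from $(-\frac12,1,0)$ to $(\frac12,1,0)$, with framing vector $-\partial_x$ at both ends;
- $c\subset\{|x|<1\}$;
- $c\cap\tau c=\emptyset$.

Such an arc closes up to a framed knot $\beta\subset N$. The framed link $\Lambda=\beta\cup\tau\beta$ is $\tau$-invariant and lies in $H$. Write $H_\Lambda$ and $N_\Lambda$ for the results of surgery on $\Lambda$, and set
$$Y=H\cup_\partial H_\Lambda,\qquad M=N\cup_\partial N_\Lambda ,$$
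gluing by the identity. Regard $F$ as lying in the unsurgered copy $H\subset Y$. Put $K_c=\partial F$, and let $J_c\subset F$ be the two-sided non-separating circle $\{x\in\frac12+\mathbb Z\}$.

**Lemma 3.1.** *$Y\cong S^3$.*

*Proof.* Let $e_1$ be the arc $F\cap\{y=-1\}$. For small $\epsilon>0$, let $e_2$ be the arc that leaves the puncture along $x=1-\epsilon$, follows $y=1$ from $x=1-\epsilon$ to $x=\epsilon$, and returns along $x=1+\epsilon$. These disjoint arcs cut $F$ into a disc. The discs of $H$ lying over them therefore double to the belt spheres $S_1,S_2$ of a 4-dimensional 1-handlebody bounded by $H\cup_\partial H$.

The knot $\beta$ meets $S_2$ once and misses $S_1$. The knot $\tau\beta$ meets $S_1$ once. So the 2-handles attached along $\beta$ and $\tau\beta$ cancel the two 1-handles, in that order. ∎

**Proposition 3.2.** *For every admissible arc $c$, the surface $F$ has zero framing and $K_c$ is smoothly slice in $B^4$.*

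*Proof.* **Step 1: a 4-manifold containing a slice disc.** The part of $M$ over $D_p$ is a solid torus $D_p\times S^1$. Call its core $\gamma$. Its complement is the exterior of $K_c$ in $Y$, with meridian $\mathrm{pt}\times S^1$ and with $F$-framed longitude $\partial D_p$. Thus $M$ is the $F$-framed surgery on $K_c$, and $\gamma$ is the dual knot.

Let $Q=N_\Lambda/\tau$, and let
$$W=(N_\Lambda\times[-1,1])\big/\,(q,a)\sim(\tau q,-a)$$
be the orientable $I$-bundle over $Q$. Then $\partial W$ is the union of $N_\Lambda$ and the mapping cylinder of $\partial N\to\partial N/\tau$. The manifold $M$ has the same description, with $\tau$ replaced by $\iota(x,y,h)=(x,y,-h)$.

Parametrize $\partial N$ by $(x,\theta)\in\mathbb R/2\mathbb Z\times\mathbb R/4\mathbb Z$. Here $(x,\theta)$ denotes $(x,\theta,1)$ for $|\theta|\le1$, and $(x+1,2-\theta,-1)$ for $1\le\theta\le3$. In these coordinates
$$\iota(x,\theta)=(x+1,2-\theta),\qquad\tau(x,\theta)=(x+1,-\theta).$$
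The rotation $r(x,\theta)=(x,\theta+1)$ satisfies $r\iota=\tau r$. Extend $r$ over $N_\Lambda$ by rotating in a collar. This gives a diffeomorphism $M\cong\partial W$.

Attach a 2-handle to $W$ along $\gamma$ with the product framing, and call the result $B$. Then $\partial B=Y$, and the cocore of the handle is a disc bounded by $K_c$.

**Step 2: a spine of $B$.** Let $G$ be the exterior of the image of $c$ in $\bar S$, based at $*=(0,0,1)$. The top face of $\mathbf S$ is contractible. So any path in $\mathbf S\setminus\bigcup_k\tau^kc$ with both ends on that face determines an element of $\pi_1G$. Let $o\in\pi_1G$ be the class of the path from $*$ to $\tau*$ in the top face. Applying $\tau$ to a path changes its class $g$ to $ogo^{-1}$.

Put $X_j=(j,1,0)$, and join these points to the top face by vertical segments. Define:

- $\mu$, the path from $X_1$ to $X_0$ in the face $y=1$ that passes beneath the end of $c$; it is a meridian of $c$;
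- $l$, the path from $X_{-1}$ to $X_0$ that follows the framing push-off of $c$;
- $b$, the new loop that passes from $X_0$ to $X_1$ through the identification $X_0\sim X_1$.

To obtain $Q$ from $G$, we first glue the twice-punctured face $y=1$ to itself and then perform a Dehn filling. The gluing amounts to attaching an $I$-bundle over a punctured Möbius band. This bundle consists of the 1-handle $b$ and two 2-handles, one below the puncture and one above it. The filling adds a 2-handle and a 3-handle. The 3-handle runs once over the upper 2-handle and cancels it.

The gluing identifies $\mu$ with a path from $X_2$ to $X_1$ passing above the puncture, so $b\mu b=o^{-2}$. The framing curve follows $\tau^2l$ from $X_1$ to $X_2$, and closes up through $b$. Hence $Q$ is $G$ together with the 1-handle $b$ and two 2-handles, attached along
$$b\mu b\,o^2\qquad\text{and}\qquad o^2\,l\,b. \tag{1}$$

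Next we project $\gamma$ to $Q$. Half of $\gamma$ is a fibre of $W\to Q$. The other half is the fibre of $N$ over $p$, extended at both ends by the rotation $r$. After applying $\tau^{-1}$, this half is the path
$$(0,0,1)\to(0,1,1)\to(0,1,-1)\sim(1,1,1)\to(1,0,1).$$
So $\gamma$ projects to $bo$.

Give $G$ a handle decomposition without 3-handles, with 2-dimensional spine $G_2$. Then $B$ has only handles of index at most two. Its spine is $G_2\cup b$ with three 2-cells, attached along the words (1) and along $bo$.

**Step 3: the spine 3-deforms to a point.** A 3-deformation is a sequence of expansions and collapses through complexes of dimension at most three. A homotopy of the attaching map of a 2-cell can be realized by one.

Use the third cell to replace $b$ by $o^{-1}$ in (1), and then collapse that cell together with $b$. The remaining two cells are attached along conjugates of $\mu$ and $ol$. The complex $G_2\cup_\mu e^2$ is a spine of $\bar S$, and $\bar S$ collapses to the circle $o$. Since $l$ is trivial in $\pi_1\bar S$, the last cell can be attached along that circle. The result is a disc.

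**Step 4: conclusion.** By Step 3, $B$ is contractible. Hence $H_1(W)\cong\mathbb Z$, generated by $\gamma$. So $H_1(M)$ is infinite, and the framing of $F$ is zero.

A 5-dimensional handlebody with handles of index at most two whose spine 3-deforms to a point is $B^5$ [AC, Wr]. Thus $B$ embeds in $\partial(B\times I)=S^4$.

Since $K_c$ is slice in $B$, its zero-trace embeds in $B\cup B^4$, up to orientation. Removing a small ball disjoint from the trace leaves a copy of $B$. So the trace embeds smoothly in $S^4$. By the trace embedding lemma (see [MP]), this is equivalent to $K_c$ being smoothly slice. ∎

We record one consequence for later use. Let
$$\rho:\pi_1G\to H_1(W)=\langle t\rangle$$
be the natural map, where $t=\gamma^{-1}$. By (1), $\rho(\mu)=t^2$. Since $Q$ is non-orientable and $H_1(Q)=\mathbb Z$, a loop reverses orientation exactly when its image is an odd power of $t$.

Let $\widetilde G\subset S$ be the double cover of $G$. After shrinking it slightly, regard it as a subset of $H_\Lambda\subset Y\setminus F$. In $F$, the knot $K_c$ is homologous to $2J_c$. Hence, for suitable orientations,
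$$\rho(g)=t^{\operatorname{lk}(g,K_c)}=t^{2\operatorname{lk}(g,J_c)}\qquad(g\in\pi_1\widetilde G). \tag{2}$$

## 4. The figure-eight knot

We first present the group of $J_c$. For points $A,A'$ with $x\in\mathbb Z$ and $y=\pm1$, let $[A,A']$ be the path that descends vertically at $A$, crosses the bottom face, and ascends at $A'$. Put
$$m=[(0,-1),(0,1)],\qquad m'=\tau m=[(1,1),(1,-1)],\qquad \phi=o^2 .$$

**Lemma 4.1.** *The group $\pi_1(Y\setminus J_c)$ is the quotient of $\pi_1\widetilde G*\langle b\rangle$ by the relations*
$$b\mu b\phi=1,\qquad \phi\, l\,b=1,\qquad m=b\,m'\,b^{-1}. \tag{3}$$

*Proof.* Build $H_\Lambda$ from $\widetilde G$ as in Step 2 above. The face $y=1$ and the surgery on $\beta$ contribute $b$ and the first two relations.

On the face $y=-1$, the fibres over $D_p$ have been removed, so the gluing is along a once-punctured disc. It adds a 1-handle and a 2-handle. These are cancelled, respectively, by the 2-handle and the 3-handle of the surgery on $\tau\beta$.

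Finally, cutting $H$ along the disc $\{x\in\mathbb Z\}$ leaves a tubular neighbourhood of $J_c$. So the exterior of $J_c$ is $H_\Lambda$ with a 2-handle attached along the boundary of that disc. The disc consists of the walls $x=0$ and $x=1$, glued along their edges $y=1$. Its boundary reads $m^{-1}bm'b^{-1}$. ∎

In the box $0\le x\le1$, consider the two straight strands
$$(0,0,0)\to(\tfrac12,1,0),\qquad(\tfrac12,-1,0)\to(1,0,0).$$
The image of the second strand under $\tau^{-1}$, followed by the first strand, is an admissible arc $c_0$.

Now give the two strands one full twist along the vertical disc over the diagonal from $(0,1)$ to $(1,-1)$. The same recipe gives an admissible arc $c_1$. We fix the handedness and the framings below.

In both cases the group of the tangle in the box is free on $m$ and $g=[(0,1),(1,-1)]$, and $m'=\mu g$. The first strand has meridians $m$ and $\mu$ at its two ends. The second has meridians $mg$ and $m'$.

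- For $c_0$ we have $\mu=m$ and $m'=mg$. Frame the strands so that both longitudes are trivial.
- For $c_1$, choose the handedness so that $\mu=gmg^{-1}$. Then $m'=gm=g(mg)g^{-1}$. We may therefore frame the strands so that both longitudes are $g^{-1}$.

In either case $m,m'$ is also a free basis of the tangle group. Gluing the translates of the box along their once-punctured walls shows that $\pi_1G$ is free on $m,o$. So $\pi_1\widetilde G$ is free on $m,m',\phi$.

For $c_0$ we have $l=1$, and (3) gives $m=m'=\phi=b^{-1}$. The group is $\mathbb Z$, so **$J_{c_0}$ is the unknot**.

*Proof of Theorem B(1).* For $c_1$ we have $g=m'm^{-1}$ and $\tau^{-1}m=\phi^{-1}m'\phi$. Therefore
$$\mu=m'mm'^{-1},\qquad l=\tau^{-1}(g^{-1})\,g^{-1}=\phi^{-1}m'\phi\,m'^{-1}.$$
The second relation in (3) gives $b=m'\phi^{-1}m'^{-1}$. The other two become
$$m=\phi\,m'^{-1}\phi^{-1}m'\phi,\qquad m=m'\phi^{-1}m'\phi\,m'^{-1}.$$
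Eliminate $m$, and put $k_i=m'^{\,i}(\phi m'^{-1})m'^{-i}$. The remaining relation is $k_0k_{-1}^{-1}k_0=k_0^{-1}k_1$, that is,
$$k_1=k_0^2\,k_{-1}^{-1}\,k_0 .$$

So the commutator subgroup is free on $k_{-1},k_0$, and the Alexander polynomial is $s^2-3s+1$. By Stallings' theorem, $J_{c_1}$ is fibred of genus one. The only such knots are the trefoils and the figure-eight knot [BZ, Chapter 5]. The Alexander polynomial shows that **$J_{c_1}=4_1$**, and Proposition 3.2 completes the proof. ∎

Removing a neighbourhood of $J_{c_1}$ from $F$ and adding the slice disc also shows that two untwisted, coherently oriented parallel copies of $4_1$ bound a smooth annulus in $B^4$.

## 5. Realizing Witt classes

For a knot $J$ with Seifert matrix $V$, let $w(J)$ be the class of $(1-s)V+(1-\bar s)V^T$ in the Witt group of Hermitian forms over $\mathbb Q(s)$, where $\bar s=s^{-1}$. We use two standard facts (see [Li]).

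**(W1)** The invariant $w$ is additive, and it determines the algebraic concordance class. Indeed, its boundary is the Witt class of the rational Blanchfield form.

**(W2)** Suppose that $J'\subset S^3$ is obtained from $J$ by surgery on a framed link whose components are null-homotopic in $S^3\setminus J$. Let $\Omega(s)$ be the equivariant linking matrix of this link. Then $w(J')-w(J)=\pm([\Omega(s)]-[\Omega(1)])$. This follows by applying the description of $w$ as a twisted minus an untwisted intersection form to the trace of the surgery.

Put $s=t^2$ and $z=t-t^{-1}$. The involution $t^*=-t^{-1}$ of $\mathbb Q(t)$ extends the involution of $\mathbb Q(s)$ and has fixed field $\mathbb Q(z)$. Write a nonzero $f\in\mathbb Q(z)$ as $f_++zf_-$ with $f_\pm\in\mathbb Q(z^2)$, and define
$$\Omega_f=\begin{pmatrix}f_+&(s-1)f_-\\(\bar s-1)f_-&-f_+\end{pmatrix},\qquad\varepsilon(f)=[\Omega_f].$$

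Let $\langle f\rangle$ be the form $(\alpha,\alpha')\mapsto\alpha^*f\alpha'$ on $\mathbb Q(t)$. The part of this form that is even in $t$ has matrix $\Omega_f$ in the basis $1,t$. Consequently, isometries between diagonal $*$-Hermitian forms give relations among the classes $\varepsilon(f)$. For example, $t^*t=-1$ gives $2\varepsilon(f)=0$.

Let $\mathcal P=\{f\in\mathbb Z[z]:f(0)=1\}$. The *type* of $f\in\mathcal P$ is its coefficient of $z$, reduced mod 2. Let $\mathcal E$ be the group generated by all $\varepsilon(f)$ with $f\in\mathcal P$. Let $\mathcal E_0$ be the subgroup generated by those with $f$ of type 0.

**Lemma 5.1.** *$\mathcal E=\mathcal E_0\cup(w(4_1)+\mathcal E_0)$.*

*Proof.* Let $f,g$ have type 1. Since $(1+t)^*(1+t)=z$, the form $\langle f,g\rangle$ represents $k=f+zg$. It is therefore isometric to $\langle k,fgk\rangle$. Both entries have type 0, so $\varepsilon(f)+\varepsilon(g)\in\mathcal E_0$.

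Finally, $\varepsilon(1+z)=w(4_1)$, because both forms diagonalize as $\langle1,-1-(1-s)(1-\bar s)\rangle$. ∎

**Lemma 5.2.** *If $c$ is admissible and $f\in\mathcal P$ has type 0, then there is an admissible arc $c'$ with $w(J_{c'})=w(J_c)+\varepsilon(f)$.*

*Proof.* Choose a small ball $O\subset\{-1<x<0\}$ missing all translates of $c$. Let $\eta\subset O$ be a $+1$-framed unknot.

We define a *move*. Let $\eta'$ be either $\eta$ or $\tau\eta$. Choose a tripod in $\{|x|<1\}$ with feet on $c$, $\eta$ and $\eta'$. Require it to be disjoint from its own translates and, apart from its feet, from all translates of $c\cup\eta$. A thin neighbourhood of the tripod is a ball containing three trivial strands. Replace these by the Borromean pure braid or its inverse, and do the same equivariantly in every translate of the ball.

Perform finitely many moves with disjoint supports. The Borromean braid can be formed by moving any one strand along the commutator of the meridians of the other two. This gives two descriptions of the result.

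*First description: only $c$ and its translates move.* Blow down $\eta$ and its translates inside the translates of $O$. The moved arc meets no translates of $O$ other than $O$ and $\tau O$, and both lie in $\{|x|<1\}$. So the result is an admissible arc $c'$.

*Second description: only $\eta$ and its translates move.* Then $J_{c'}$ is obtained from $J_c$ by surgery on a two-component link in $\widetilde G$ whose components are null-homotopic.

We compute the equivariant linking matrix in the second description. Let $\widehat G$ be the cover of $G$ defined by $\rho$. By (2), it lies in the infinite cyclic cover of $S^3\setminus J_c$, whose deck transformation restricts to $s=t^2$. The map $t$ acts on $\widehat G$ and reverses orientation. For a lift $\hat\eta$, set
$$\lambda=\sum_k\operatorname{lk}(\hat\eta,t^k\hat\eta)\,t^k ,$$
using the framing when $k=0$. These linking numbers can be computed inside $\widehat G$, where $\hat\eta$ is null-homotopic. Before any moves, $\lambda=1$.

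An equivariant crossing change between $\hat\eta$ and $t^k\hat\eta$ changes $\lambda$ by $\pm q_k$, where $q_k=t^k+(-1)^kt^{-k}$. A move consists of two crossing changes of opposite signs whose double point loops differ by a meridian of $c$. Since $\rho(\mu)=t^2$, a move changes $\lambda$ by
$$\pm(q_{j+1}-q_{j-1})=\pm z\,q_j$$
for some $j$.

Both signs occur, by inverting the braid. Every $j$ occurs: the choice of $\eta'$ sets its parity, and winding a leg of the tripod around $c$ changes it by $\pm2$. Now $q_0=2$, and for $j\ge1$ the element $q_j$ is a monic polynomial of degree $j$ in $z$ with even constant term. So we can arrange that $\lambda=f$.

The equivariant linking matrix of $\hat\eta,\ t^{-1}\hat\eta$ over $\mathbb Z[s^{\pm1}]$ is then $\Omega_f$. Since $\Omega_f(1)=\operatorname{diag}(1,-1)$ and $2\varepsilon(f)=0$, the lemma follows from (W2). ∎

Starting from $c_0$ or $c_1$ and applying Lemmas 5.1 and 5.2, we obtain the following.

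**Proposition 5.3.** *Every element of $\mathcal E$ equals $w(J)$ for a surgery curve $J$ of a smoothly slice knot.*

## 6. Proof of Theorem C

By [Ra, Proposition 3.1] and the satellite formula for Blanchfield forms [LM], a knot with surgery curve $J$ is algebraically concordant to the cable $J_{2,1}$. This gives the "only if" direction. By Proposition 5.3 and (W1), the converse follows from the next statement.

**Proposition 6.1.** *If $J_{2,1}$ is algebraically slice, then $w(J)\in\mathcal E$.*

*Proof.* A *structure* is a finite-dimensional $\mathbb Q$-vector space $E$ with a nonsingular alternating form $\omega$ and an endomorphism $u$ whose adjoint is $1-u$. A Seifert matrix $V$ gives a structure by $\omega=V-V^T$ and $V(x,y)=\omega(x,uy)$. This structure contains a self-dual $u$-invariant lattice.

Put $\kappa=(1-s)^{-1}$, and let $w(E)$ be the Witt class of the Hermitian form $\omega(x,(u-\kappa)y)$ over $\mathbb Q(s)$. For a Seifert matrix, this form differs from the one defining $w(J)$ by the norm $(1-s)(1-\bar s)$. So $w(E)=w(J)$.

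If $I$ is an invariant isotropic subspace, replacing $E$ by $I^\perp/I$ preserves $w$. It also preserves the existence of a self-dual $u$-invariant lattice $L$. We may therefore assume that $E$ has no nonzero invariant isotropic subspace.

**Step 1: a square root.** The kernels of $u$ and $1-u$ are invariant and isotropic, so they vanish. Let $s$ act on $E$ by $1-u^{-1}$. By [Tr], $E$ carries a Blanchfield form $\mathrm{Bl}$, and $\omega$ is the composite of $\mathrm{Bl}$ with a $\mathbb Q$-linear map. This form is Witt equivalent to the rational Blanchfield form of $J$.

Extend scalars by $s=t^2$, using here the usual involution $t\mapsto t^{-1}$. By [LM], the resulting form on $E\oplus tE$ represents $J_{2,1}$. It therefore has a metabolizer $\mathcal M$. The subspace $\mathcal M\cap E$ is invariant and isotropic, hence zero. So $E\to(E\oplus tE)/\mathcal M$ is an isomorphism.

Multiplication by $t$ now induces a map $\varphi:E\to E$ with $\varphi^2=1-u^{-1}$ and $tx-\varphi x\in\mathcal M$. Take the part of the equation $\mathrm{Bl}(tx-\varphi x,ty-\varphi y)=0$ that is even in $t$. It gives $\mathrm{Bl}(\varphi x,\varphi y)=-\mathrm{Bl}(x,y)$. Thus the $\omega$-adjoint of $\varphi$ is $-\varphi^{-1}$. It follows that $v=\varphi u$ is self-adjoint, commutes with $u$, and satisfies
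$$v^2=u^2-u .$$

**Step 2: making $v$ integral.** Let $R_0=\mathbb Z[u]$ and $R=R_0[v]/(v^2-u^2+u)$, regarded as abstract rings with involution $u\mapsto1-u$, $v\mapsto v$.

We use the standard discriminant construction (see [St]). Over either ring, an invariant lattice $L'$ contained in its dual $L'^{\#}$ defines a $\mathbb Q/\mathbb Z$-valued form on $L'^{\#}/L'$. Its Witt class $\partial E$ is independent of $L'$. This class vanishes exactly when a self-dual invariant lattice exists.

For an alternating $R_0$-form $(T,\vartheta)$, finite or rational, define the $R$-form $\operatorname{Ind}T=T\oplus vT$ by
$$\langle x+vy,\;x'+vy'\rangle=\vartheta(x,y')+\vartheta(y,x').$$
This operation preserves metabolic forms and commutes with $\partial$. The summand $T$ is a $u$-invariant Lagrangian in $\operatorname{Ind}T$.

The lattice $L_0=\{x\in L:vx\in L\}$ is $R$-invariant, and its dual is $L+vL$. On $T=L/L_0$, the form $\vartheta(x,y)=\omega(vx,y)\bmod\mathbb Z$ is nonsingular and alternating. The natural map $\operatorname{Ind}T\to(L+vL)/L_0$ is onto and preserves the forms, so it is an isometry. Thus $\partial E=[\operatorname{Ind}T]$ over $R$.

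We claim that $-[T]=\partial E'$ for some structure $E'$. The form $T$ is Witt equivalent to an orthogonal sum of alternating forms on simple modules. So it suffices to realize a form on a finite field $\Bbbk=\mathbb F_p[u]/\mathfrak m$.

The involution of $\Bbbk$ is nontrivial. Otherwise $2u=1$ and $\Bbbk=\mathbb F_p$, which carries no nonsingular alternating form. Hence $\Bbbk$ is quadratic over $\mathbb F_p(u^2-u)$. The norm is onto, so the form on $\Bbbk$ is unique up to isometry.

Lift the minimal polynomial of $u^2-u$ to a monic $g\in\mathbb Z[X]$. The ring $L'=\mathbb Z[u]/g(u^2-u)$ is free on $1,u$ over $\mathbb Z[X]/g$, where $X=u^2-u$. Let $\omega'$ be the determinant in this basis, followed by extraction of the coefficient of $X^{\deg g-1}$. This form is alternating and unimodular. The adjoint of $u$ is $1-u$, since $u$ has trace one. The discriminant form of $(L',p\omega')$ is a form on $L'/pL'=\Bbbk$. This proves the claim.

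Replace $E$ by $E\oplus\operatorname{Ind}E'$. This does not change $w(E)$, and now $\partial E=0$ over $R$. So we may assume that the self-dual lattice $L$ is invariant under both $u$ and $v$.

**Step 3: factorization.** Put $\psi=2u-1+2v$. Then $\psi^{-1}=2u-1-2v$. So $\psi$ is an automorphism of $L$ satisfying
$$\omega(\psi x,\psi y)=-\omega(x,y),\qquad\psi\equiv1\pmod2. \tag{4}$$
Conversely, any $\psi$ satisfying (4) defines a structure, with the integral endomorphism
$$u=\tfrac14(2+\psi+\psi^{-1})=\psi^{-1}\Big(\frac{1+\psi}{2}\Big)^2 .$$
Write $w(\psi)$ for its Witt class.

Let $\psi_0$ act by $+1$ and $-1$ on two complementary Lagrangians of $L$. Then $w(\psi_0)=0$, and $\psi_0^{-1}\psi$ lies in the level two subgroup of $\mathrm{Sp}(L)$. That subgroup is generated by squares of transvections [Mu, Chapter II, appendix to §5]. It therefore suffices to show that $w(\psi\Theta)-w(\psi)\in\mathcal E$ whenever $\psi$ satisfies (4) and
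$$\Theta x=x+2\delta\,\omega(e,x)e,\qquad e\in L,\quad\delta=\pm1 .$$

Put $e_\pm=(e\pm\psi e)/2\in L$. Replacing $\psi$ by $\psi\Theta$ changes $ux$ to
$$ux+\delta\big(\omega(e_+,x)e_+-\omega(e_-,x)e_-\big).$$
Let $A$ be the matrix of $\omega(x,(u-\kappa)y)$. Let $C$ have columns $\omega(\cdot,e_\pm)$, and let $D_\delta=\operatorname{diag}(\delta,-\delta)$. The new Hermitian matrix is $A-CD_\delta C^T$. Comparing the two Schur complements of $\left(\begin{smallmatrix}A&C\\C^T&D_\delta\end{smallmatrix}\right)$ gives
$$w(\psi\Theta)-w(\psi)=\big[D_\delta+(\Gamma(e_i,e_j))_{i,j=\pm}\big], \tag{5}$$
where $\Gamma(x,y)=\omega(x,(u-\kappa)^{-1}y)$.

The form $\Gamma$ is Hermitian and satisfies $\Gamma(\psi x,\psi y)=-\Gamma(x,y)$. Hence
$$\Gamma(e_-,e_-)=-\Gamma(e_+,e_+),\qquad \Gamma(e_+,e_-)=\Gamma(e,(1-u)e)=\frac{\Gamma(e,e)}{1-\bar s}.$$
So the matrix in (5) is $\delta\,\Omega_f$, where
$$f_+=1+\delta\,\Gamma(e_+,e_+),\qquad f_-=\delta\,\Gamma(e_+,e_-)/(s-1).$$
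Both $f_+$ and $f_-$ are fixed by the involution, as required.

Finally, $(u-\kappa)^{-1}=(s-1)(1+(s-1)u)^{-1}$. Up to a power of $s$, the determinant of $1+(s-1)u$ is a symmetric integral Laurent polynomial $\Delta$ with $\Delta(1)=1$. Thus $\Delta\,\Gamma(e_i,e_j)\in(s-1)\mathbb Z[s^{\pm1}]$, and so $\Delta^2f\in\mathcal P$. The class (5) equals $\varepsilon(f)=\varepsilon(\Delta^2f)\in\mathcal E$. ∎

## 7. Proof of Theorem B(2)

For a character $\chi$ on $H_1$ of the double branched cover of $J$, write $\sigma(J,\chi)$ for the Casson–Gordon signature $\sigma_1\tau(J,\chi)$. We use the following consequence of Gilmer's theorem [Gi], which holds in the locally flat category.

> If $J$ bounds a surface of genus $g$ in $B^4$, and $H_1$ of its double branched cover needs more than $2g$ generators, then $|\sigma(J,\chi)+\sigma(J)|\le4g$ for some nontrivial $\chi$ of prime power order.

Fix $n\geq1$. Starting from $c_0$, carry out the construction of Lemma 5.2 with $f=1+2z$ a total of $2n$ times, using curves $\eta_i\subset O_i$ and disjoint supports. The resulting curve $J'$ is algebraically slice, since $2\varepsilon(f)=0$.

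The homology of the double branched cover of $J'$ is presented by $2n$ copies of
$$\Omega_f|_{s=-1}=\begin{pmatrix}1&-4\\-4&-1\end{pmatrix}.$$
It is therefore $(\mathbb Z/17)^{2n}$. A basis is given by lifts of the meridians $\alpha_i$ of the $\eta_i$. A lift of $\tau\alpha_i$ is $\pm4$ times a lift of $\alpha_i$.

After the blow-down, $\alpha_i$ is an unknot in $O_i$. Let $T_i$ be the connected sum of $k_i$ copies of the torus knot $T_{2,17}$. Replace a neighbourhood of $\alpha_i$ by the exterior of $T_i$, interchanging meridian and longitude, and do the same equivariantly in all translates. Each $O_i$ remains a ball, so we obtain another admissible arc. Let $J$ be its curve. By Proposition 3.2, $J$ is a surgery curve of a smoothly slice knot.

The proof of Lemma 3.1 did not use the symmetry of $\Lambda$. So these replacements can be made in $Y$ one at a time, and each again yields $S^3$. By Alexander's solid torus theorem, each curve is unknotted when its turn comes. The curves have linking number zero with $J'$. Thus $J$ is obtained from $J'$ by satellite operations of winding number zero, with companions the $T_i$ and their mirror images. In particular, $J$ is algebraically slice, and the homology of the branched cover is unchanged.

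Let $\zeta=e^{2\pi i/17}$, and let $\chi_i\in\mathbb Z/17$ be the value of $\chi$ on a lift of $\alpha_i$. Litherland's satellite formula [Li] gives
$$\sigma(J,\chi)=\sigma(J',\chi)+2\sum_{i=1}^{2n}k_i\Big(\sigma_{T_{2,17}}(\zeta^{\chi_i})-\sigma_{T_{2,17}}(\zeta^{4\chi_i})\Big).$$

The Levine–Tristram signatures here are $\sigma_{T_{2,17}}(\zeta^{\pm j})=-2j$ for $0\le j\le8$. Also $4j\not\equiv\pm j\pmod{17}$ when $j\not\equiv0$. So the $i$-th bracket vanishes if $\chi_i=0$, and otherwise has absolute value between $2$ and $14$.

The finitely many numbers $\sigma(J',\chi)$ do not depend on the $k_i$. Choose $k_1$ large and the $k_i$ rapidly increasing. Then $|\sigma(J,\chi)|>4n$ for every $\chi\ne0$. Since $\sigma(J)=0$, Gilmer's bound shows that the topological slice genus of $J$ is at least $n$. ∎
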